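\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\calS}{\mathcal{S}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\SR}{\mathrm{SR}_\beta}
\newcommand{\mSR}{\mathrm{mSR}_{\alpha,\beta}}
\newcommand{\un}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}

\title{A short proof of the minimax rates for detecting\\ jumps and bumps in a Poisson process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fromont, Grela and Le Gu\'evel determined the nonasymptotic minimax separation rates for detecting a jump or a bump in the intensity of a Poisson process, according to which of the baseline, height, location and length are known. We give a short and elementary proof of their classification. Every upper bound comes from one test, which intersects confidence intervals for the square root of the intensity. Its analysis needs only a Chernoff bound for a single Poisson variable, and it is the same for a known and for an unknown baseline. The matching lower bounds come from one second moment computation, with the original constants or better ones. As a complement, we recover the optimality of the original scan tests, after observing that their quadratic statistics are linear statistics recentred by at most one half.
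\end{abstract}

\section{Introduction}

Poisson processes are the usual first model for the times of events such as cases of a disease or intrusions into a network. An anomaly then appears as a change of the intensity, which is either permanent (a jump) or temporary (a bump). Fromont, Grela and Le Gu\'evel \cite{FGL} found how large such a change must be in order to be detectable, and how this depends on what is known about it beforehand. The purpose of this paper is to prove their result in a few pages.

\paragraph*{Changes in a Poisson process model}
Let $L\geq1$. Under $P_\lambda$, the observation $N$ is a Poisson process on $[0,1]$ with mean measure $L\lambda(t)\,dt$. The alternatives are the intensities
\[
\lambda=c+\delta\un_A,\qquad A=(\tau,\tau+\ell],\qquad c>0,\quad c+\delta>0,\quad \delta\neq0,\quad 0<\tau<\tau+\ell\leq1,
\]
with baseline $c$, height $\delta$, location $\tau$ and length $\ell$. The change is a \emph{jump} if $\tau+\ell=1$ and a \emph{bump} otherwise. There are two settings for the null hypothesis $\lambda\in\calS_0$.
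\begin{description}
\item[(K)] Known baseline: $\calS_0=\{\lambda_0\}$, and $c=\lambda_0$ under the alternative.
\item[(U)] Unknown baseline: $\calS_0$ consists of the constants in $(0,R]$, and under the alternative $c$ is arbitrary subject to $\lambda\leq R$.
\end{description}
A set of alternatives $\calS_1$, assumed nonempty, is obtained by choosing between jumps and bumps and fixing some of $\delta,\tau,\ell$ at known values $\delta^*,\tau^*,\ell^*$. We say that \emph{one endpoint is known} if the length is unknown and the change is either a jump or a bump with known location. In (K), if height and length are both unknown, we impose $\lambda\leq R$ for some $R\geq\lambda_0$, as in \cite{FGL}. In (K) with known height, we set $R=\lambda_0\vee(\lambda_0+\delta^*)$.

\paragraph*{The nonasymptotic minimax criterion}
Fix $\alpha,\beta\in(0,1)$, and let $d=d(\lambda)$ be the $\mathbb{L}_2([0,1])$-distance from $\lambda$ to $\calS_0$. A test $\phi$, with values in $\{0,1\}$, has level $\alpha$ if $P_c(\phi=1)\leq\alpha$ for all $c\in\calS_0$. Following Baraud \cite{Baraud}, put
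\[
\SR(\phi,\calS_1)=\inf\{r>0:\ P_\lambda(\phi=0)\leq\beta\text{ for all }\lambda\in\calS_1\text{ with }d(\lambda)\geq r\}.
\]
The minimax separation rate $\mSR(\calS_1)$ is the infimum of $\SR(\phi,\calS_1)$ over tests of level~$\alpha$. The main result of \cite{FGL} is the following.

\begin{theorem}\label{main}
Let $\alpha+\beta<1$. In both settings (K) and (U), $\mSR(\calS_1)$ is of order
\begin{itemize}
\item[(i)] $\sqrt{1/L}$ if the length is known and the height is not, or if one endpoint and the height are known;
\item[(ii)] $\sqrt{\log\log L/L}$ if one endpoint is known and the height is not;
\item[(iii)] $\sqrt{\log L/L}$ for bumps of unknown location and length, whether or not the height is known.
\end{itemize}
More precisely, the nonasymptotic bounds of Propositions \ref{LB1}--\ref{UB3} hold.
\end{theorem}

\paragraph*{Related minimax studies}
For Gaussian sequences, the logarithmic cost of bump detection is studied in \cite{ADH,ChanWalther}, and the iterated logarithmic cost of jump detection in \cite{GHZ,VFLR}. Rivera and Walther \cite{RiveraWalther} obtain asymptotically optimal tests for positive bumps in a Poisson process, conditionally on the number of points. The only proof of Theorem \ref{main} that we know is the one in \cite{FGL}. It treats ten sets of alternatives in each setting, and its main task is to bound quantiles of scan statistics. For this it uses Pyke's results on suprema of Poisson processes with drift and Le Gu\'evel's martingale inequalities. In (U) it conditions on the number of points, and uses oscillation bounds for empirical processes, an exponential inequality for $U$-statistics and a chaining argument.

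\paragraph*{Related testing procedures}
Our ingredients are classical. Rejecting a model when none of its members satisfies a family of local constraints is the principle of Davies and Kovac \cite{DaviesKovac} and of Frick, Munk and Sieling \cite{FMS}. Rivera and Walther \cite{RiveraWalther} noticed that a transformation with sub-Gaussian tails, in their case the root of a log-likelihood ratio, reduces the calibration of a sparse scan to a union bound. Weighted union bounds are developed in \cite{WaltherPerry}. We use the root of the count itself, whose tail bound is known as Okamoto's inequality (see \cite{Okamoto} for the binomial case, and for instance \cite{HMQ} for the Poisson form). Summable weights on geometric scales go back at least to Darling and Robbins \cite{DarlingRobbins}, and scale-dependent iterated logarithms appear for change-points in \cite{VFLR}. The lower bounds use the second moment method \cite{Ingster,Baraud}, with variants of the priors of \cite{FGL}.

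\paragraph*{Contribution}
We prove Theorem \ref{main} from first principles. Three choices make the proof short.
\begin{itemize}
\item[-] On the square root scale, the width of a confidence interval does not depend on the intensity. One argument therefore covers (K) and (U) and both signs of $\delta$, with no conditioning and no quantile bounds.
\item[-] When one endpoint is known, we number the scales upwards from $1/L$. A single test then gives both the parametric rate and the iterated logarithmic rate, with no maximal inequality and no chaining.
\item[-] Our priors have Gram matrices of the form $(x\rho^{|j-k|})_{j,k}$, so one computation gives the three lower bounds.
\end{itemize}

\paragraph*{Organisation of the paper}
Section \ref{Sec:results} defines the test and states the bounds. Section \ref{Sec:scan} is a complement on the tests of \cite{FGL}, which is not needed for Theorem \ref{main}. The proofs are in Section \ref{Sec:proofs}. They rest on two elementary lemmas, proved in Section \ref{Sec:lemmas}.

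\paragraph*{Notation}
We write $|J|$ for the length of an interval $J$, $N(J)$ for its number of points, and $N_t=N([0,t])$. To an alternative $\lambda$ we attach the numbers
\[
m=\begin{cases}\ell&\text{in (K),}\\ \ell(1-\ell)&\text{in (U),}\end{cases}
\qquad h=\big|\sqrt{c+\delta}-\sqrt c\,\big|,\qquad y=Ld^2=L\delta^2m .
\]
If $\lambda\leq R$, then $|\delta|\leq R$ and $|\delta|\leq2h\sqrt R$, so that
\begin{equation}\label{bounded}
Lm\geq y/R^2\qquad\text{and}\qquad Lh^2m\geq y/(4R).
\end{equation}
All lower bounds assume $\alpha+\beta<1$ and use $\gamma=4(1-\alpha-\beta)^2$ and $x_0=\log(1+\gamma)$. Let $c_*$ be the largest baseline occurring in $\calS_1$. Thus $c_*=\lambda_0$ in (K), while in (U) we have $c_*=R\wedge(R-\delta^*)$ if the height is known and $c_*=R$ otherwise. Put $\sigma^2=c_*$ in (K) and $\sigma^2=c_*/2$ in (U). Finally, $C$ and $L_0$ denote constants that may change from line to line. They may depend on $\alpha,\beta,\lambda_0,R$, and on other parameters only when this is indicated.

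\section{Detecting a change from a known or an unknown baseline intensity}\label{Sec:results}

\subsection{A test based on confidence intervals}

Let $\calJ$ be a finite family of subintervals of $[0,1]$, with weights $\pi_J>0$ of sum at most $1$. For $J\in\calJ$, let $I_J$ be the closed interval with
\[
\text{centre }\ \sqrt{\frac{N(J)}{L|J|}}\qquad\text{and half-width }\ \sqrt{\frac{\log(2/(\alpha\pi_J))}{L|J|}} .
\]
In (K), the test $\phi_\calJ$ rejects if $\sqrt{\lambda_0}\notin\bigcap_JI_J$. In (U), it rejects if $\bigcap_JI_J$ is empty.

The \emph{plateaus} of an alternative are the interval $A$ and, in (U) only, a longest component of $[0,1]\setminus A$. Each plateau has length at least $m/2$.

\begin{proposition}[Control of both error rates]\label{test}
The test $\phi_\calJ$ has level $\alpha$. Let $\lambda$ be an alternative and $\pi>0$. Suppose that each plateau of $\lambda$ contains some $J\in\calJ$ with $|J|\geq m/4$ and $\pi_J\geq\pi$, and that
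\begin{equation}\label{power}
Lh^2m>64\log\frac{4}{\alpha\beta\pi}.
\end{equation}
Then $P_\lambda(\phi_\calJ=0)\leq\beta$.
\end{proposition}

Two families suffice.
\begin{itemize}
\item[-] The \emph{grid family} $\calG_n$ consists of the intervals $(i/n,j/n]$, $0\leq i<j\leq n$, each with weight $n^{-2}$.
\item[-] The \emph{anchored family} $\calD$ consists of the subintervals $(a,b]$ of $[0,1]$ of length $2^k/L$, $k=0,1,\ldots$, with $a=0$, $a=\tau^*$ or $b=1$. For jumps the case $a=\tau^*$ is dropped. An interval of length $2^k/L$ has weight $1/(6(k+1)^2)$. There are at most three for each $k$, so the total weight is less than $1$.
\end{itemize}

\subsection{Minimax detection of a change with known length}

Here $\ell=\ell^*$, so $m$ is known. The location may be known or not.

\begin{proposition}[Minimax lower bound]\label{LB1}
Suppose that the height is unknown. In (K), $\mSR(\calS_1)\geq\sqrt{\lambda_0x_0/L}$ for all $L\geq1$. In (U), $\mSR(\calS_1)\geq\sqrt{R(1-\ell^*)x_0/(2L)}$ for $L\geq2x_0/(R\ell^*)$.
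\end{proposition}

\begin{proposition}[Minimax upper bound]\label{UB1}
Let $n=\lceil8/m\rceil$. Whether or not the height is known, $\SR(\phi_{\calG_n},\calS_1)\leq C(\ell^*)/\sqrt L$ for all $L\geq1$. In (K), no bound on $\lambda$ is needed.
\end{proposition}

\emph{Comments.} If height and length are both known, then $d$ is constant on $\calS_1$. In that case \cite{FGL} claims no lower bound, and only shows that $d\geq C/\sqrt L$ suffices for detection. Proposition \ref{UB1} contains this statement.

\subsection{Minimax detection of a change with one known endpoint}

In (K), let $w=1-\tau^*$ for bumps and $w=1$ for jumps. In (U), let $w=\tau^*(1-\tau^*)$ for bumps and $w=1/4$ for jumps.

\begin{proposition}[Minimax lower bounds]\label{LB2}\leavevmode
\begin{itemize}
\item[(i)] If the height is known, $\mSR(\calS_1)\geq\sigma\sqrt{x_0/L}$ for $L\geq\sigma^2x_0/(\delta^{*2}w)$.
\item[(ii)] If the height is unknown, $\mSR(\calS_1)\geq\sigma\sqrt{\log\log L/L}$ for $L\geq L_0$. For bumps, $L_0$ also depends on $\tau^*$.
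\item[(iii)] In (K) with unknown height, removing the constraint $\lambda\leq R$ makes the minimax separation rate infinite. The same then holds when the location is unknown too.
\end{itemize}
\end{proposition}

\begin{proposition}[Minimax upper bounds]\label{UB2}\leavevmode
\begin{itemize}
\item[(i)] If the height is known, $\SR(\phi_\calD,\calS_1)\leq C(\delta^*)/\sqrt L$ for all $L\geq1$.
\item[(ii)] If the height is unknown, $\SR(\phi_\calD,\calS_1)\leq C\sqrt{\log\log L/L}$ for all $L\geq3$.
\end{itemize}
\end{proposition}

\emph{Comments.} The test $\phi_\calD$ does not use $\delta^*$. The parametric rate thus only requires the height to be fixed, and the statistician need not know its value. The dependence of $L_0$ on $\tau^*$ is also present in the proofs of \cite{FGL}. It cannot be avoided, since $d\leq R\sqrt{1-\tau^*}$ on $\calS_1$.

\subsection{Minimax detection of a bump with unknown location and length}

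Here the height may be known or not.

\begin{proposition}[Minimax lower bound]\label{LB3}
We have $\mSR(\calS_1)\geq\sigma\sqrt{\log L/(2L)}$ for $L\geq L_0$. If the height is known, $L_0$ also depends on $\delta^*$.
\end{proposition}

\begin{proposition}[Minimax upper bound]\label{UB3}
Let $n=\lceil L\rceil$. Then $\SR(\phi_{\calG_n},\calS_1)\leq C\sqrt{\log L/L}$ for all $L\geq3$.
\end{proposition}

\subsection{Summary and discussion}

The table matches these statements with the sets [Alt.$k$] and [Alt$^u$.$k$] of \cite{FGL}.

\begin{center}
\begin{tabular}{lccc}
\hline
Known parameters & $k$ & Separation rate & Propositions\\
\hline
length and height, possibly location & 1, 3 & at most $C/\sqrt{L}$ & \ref{UB1}\\
length, possibly location & 2, 4 & $\sqrt{1/L}$ & \ref{LB1}, \ref{UB1}\\
one endpoint and height & 5, 7 & $\sqrt{1/L}$ & \ref{LB2}, \ref{UB2}\\
one endpoint & 6, 8 & $\sqrt{\log\log L/L}$ & \ref{LB2}, \ref{UB2}\\
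height only, or nothing & 9, 10 & $\sqrt{\log L/L}$ & \ref{LB3}, \ref{UB3}\\
\hline
\end{tabular}
\end{center}

The lower bounds have the constants of \cite{FGL}, except for [Alt$^u$.6], [Alt$^u$.8] and [Alt$^u$.10], where they are larger. The iterated logarithmic lower bounds hold for $\alpha+\beta<1$ instead of $\alpha+\beta<1/2$. The upper bound for [Alt$^u$.6] no longer depends on $\tau^*$.

\section{Linear and quadratic scan tests}\label{Sec:scan}

In \cite{FGL} the upper bounds are attained by scan tests with exact critical values. Their optimality also has a short proof. For an interval $J$, set
\[
\begin{array}{lll}
g_J=\un_J,&S_J=N(J)-\lambda_0L|J|&\text{in (K)},\\[2pt]
g_J=\un_J-|J|,&S_J=N(J)-|J|N_1&\text{in (U)},
\end{array}
\]
and let $v_J=\int g_J^2\,dt$ and $Q_J=S_J^2-\int g_J^2\,dN$. The quadratic statistic of \cite{FGL} is $Q_J/(L^2v_J)$.

Each test is given by a list of statistics $W$. It rejects if one of them exceeds its null $(1-u)$-quantile, where $u$ is $\alpha$ divided by the size of the list. In (U) the quantile is conditional on $N_1$, and is then free of the baseline. The level is $\alpha$ by a union bound. There are three kinds of lists.
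\begin{itemize}
\item[(a)] The statistics $|S_J|$, or the statistics $Q_J$, where $J$ ranges over one of these families:
\begin{itemize}
\item for known location and length, the interval $A$ alone;
\item for known length, $(k/n,k/n+\ell^*]$ with $n=\lceil2/m\rceil$ and $0\leq k<(1-\ell^*)n$;
\item for one known endpoint and unknown height, with $1\leq k\leq\log_2L$, the intervals $(\tau^*,\tau^*+(1-\tau^*)2^{-k}]$ for bumps and $(1-2^{-k},1]$ for jumps, together with $(2^{-k},1]$ for jumps in (U);
\item for bumps of unknown location and length, $\calG_n$ with $n=\lceil L\rceil$, except that for $Q_J$ in (U) one takes $n=\lceil L/\log L\rceil$ and omits $(0,1]$.
\end{itemize}
\item[(b)] For known length, $\max_t\pm S_{(t,t+p]}$, with $p=\ell^*$ in (K) and $p=\ell^*\wedge\frac12$ in (U). The sign is that of $\delta^*$ if the height is known, and both signs are used otherwise.
\item[(c)] For one known endpoint and known height, $\sup_J\{\sgn(\delta^*)S_J-|\delta^*|Lv_J/2\}$, where $J$ ranges over the possible intervals $A$.
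\end{itemize}

\begin{proposition}[Upper bounds for the scan tests]\label{scan}
Each of these tests satisfies the corresponding bound of Proposition \ref{UB1}, \ref{UB2} or \ref{UB3}. As in \cite{FGL}, the constant may depend on $\tau^*$ in (U) for bumps with one known endpoint and unknown height.
\end{proposition}

\emph{Comments.} The same bounds follow for the min-$p$ versions of these tests, whose critical values are no larger. We do not revisit the randomised Neyman--Pearson and unbiased tests that \cite{FGL} also gives for a known interval $A$, since Theorem \ref{main} does not depend on them.

\section{Proofs of the main results}\label{Sec:proofs}

\subsection{Proof of Proposition \ref{test}}

Let $c\in\calS_0$. By Lemma \ref{okamoto}, $P_c(\sqrt c\notin I_J)\leq\alpha\pi_J$. Hence all the $I_J$ contain $\sqrt c$ with probability at least $1-\alpha$, and then the test accepts.

Now let $\lambda$ be as in the statement, and put $s^2=\log(4/(\alpha\beta\pi))$. Let $J$ be the interval chosen in a plateau, and let $a$ be the value of $\lambda$ on $J$. The half-width of $I_J$ is at most $s/\sqrt{L|J|}$. By Lemma \ref{okamoto}, so is the distance from its centre to $\sqrt a$, except with probability $2e^{-s^2}\leq\beta/2$. By \eqref{power}, $s/\sqrt{L|J|}<h/4$.

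So, with probability at least $1-\beta$, each of the one or two chosen intervals $I_J$ lies in $(\sqrt a-h/2,\sqrt a+h/2)$. Since $\sqrt{c+\delta}$ and $\sqrt c$ are at distance $h$, in (K) the interval misses $\sqrt{\lambda_0}$, and in (U) the two intervals are disjoint. The test rejects. \qed

\subsection{Proof of Proposition \ref{LB1}}

Take $c=\lambda_0$ in (K) and $c=R/2$ in (U). For $0<x<x_0$, take any admissible $A$ and $\delta=\sqrt{cx/(L\ell^*)}$. In (U), the condition on $L$ gives $\delta\leq R/2$. Thus $c+\delta\un_A\in\calS_1$, and $d^2=cxm/(L\ell^*)$. Apply Lemma \ref{second} to this single alternative, and let $x\uparrow x_0$. \qed

\subsection{Proof of Proposition \ref{UB1}}

Since $n\geq8/m$, each plateau contains an element of $\calG_n$ of length at least $m/2-2/n\geq m/4$. Put $\eta^2=(64/m)\log(4n^2/(\alpha\beta))$. By Proposition \ref{test}, the second kind error rate is at most $\beta$ unless $h\leq\eta/\sqrt L$. In that case, as $L\geq1$,
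\[
d\leq|\delta|\leq h(2\sqrt c+h)\leq(2\eta\sqrt{c_*}+\eta^2)/\sqrt L .\tag*{\qed}
\]

\subsection{Proof of Proposition \ref{LB2}}

$(i)$ Let $0<r<\sigma\sqrt{x_0/L}$. Then $r^2<\delta^{*2}w$, so there is an admissible length $\ell$ with $\delta^{*2}m=r^2$. In (U) we may take $\ell\leq1/2$, so that $\ell\leq2m$. In both settings $x=L\delta^{*2}\ell/c_*\leq Lr^2/\sigma^2<x_0$. Lemma \ref{second}, applied to the single alternative $c_*+\delta^*\un_A$, gives $\mSR(\calS_1)\geq r$.

\smallskip
$(ii)$ Let $x=\log\log L$, $n=\lceil(2/\gamma)\log L\rceil$ and $\rho=e^{-\gamma/16}$. For $1\leq k\leq n$, put
\[
\ell_k=L^{-1/4}\rho^{2(k-1)}\in[L^{-1/2},L^{-1/4}],\qquad f_k=-\sqrt{\frac{c_*x}{L\ell_k}}\,\un_{A_k},
\]
where $A_k=(\tau^*,\tau^*+\ell_k]$ for bumps and $A_k=(1-\ell_k,1]$ for jumps. Lengths and heights tend to $0$ uniformly in $k$ as $L\to\infty$. For large $L$, each $c_*+f_k$ therefore lies in $\calS_1$ and has $d^2\geq\sigma^2x/L$. The $A_k$ are nested, so $(L/c_*)\int f_jf_k=x\rho^{|j-k|}$. Finally, for large $L$, the left side of \eqref{chi} is at most
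\[
\log L+\frac{2(\log L)^\rho}{1-\rho}<2\log L\leq\gamma n,
\]
and Lemma \ref{second} applies.

\smallskip
$(iii)$ For $r>0$, the intensity $\lambda=\lambda_0+r\ell^{-1/2}\un_A$ has $d=r$. A process with law $P_\lambda$ is the union of one with law $P_{\lambda_0}$ and an independent one, which is empty with probability $e^{-Lr\sqrt\ell}$. Any test of level $\alpha$ thus has $P_\lambda(\phi=0)\geq(1-\alpha)e^{-Lr\sqrt\ell}$, which exceeds $\beta$ for small $\ell$. \qed

\subsection{Proof of Proposition \ref{UB2}}

Suppose that $y\geq2R^2$, so that $Lm\geq2$ by \eqref{bounded}. Choose $k\geq0$ with $m/4<2^k/L\leq m/2$. Then $k+1\leq\log_2(Lm)$. Each plateau starts at $0$, starts at $\tau^*$ or ends at $1$, so it contains an element of $\calD$ of length $2^k/L$. By Proposition \ref{test} and \eqref{bounded}, the second kind error rate is at most $\beta$ provided that
\begin{equation}\label{anchored}
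y>256R\log\frac{24\,(\log_2(Lm))^2}{\alpha\beta}.
\end{equation}
If the height is known, then $Lm=y/\delta^{*2}$. So \eqref{anchored} is a condition on $y$ that does not involve $L$, and it holds for all $y\geq C(\delta^*)$. This proves $(i)$. In general $Lm\leq L$, so for $L\geq3$ the condition holds when $y\geq C\log\log L$. This proves $(ii)$. \qed

\subsection{Proof of Proposition \ref{LB3}}

Take $\delta=\delta^*$ if the height is known and $\delta=-c_*/2$ otherwise. Let $x=\frac12\log L$, $\ell=c_*x/(L\delta^2)$ and $n=\lceil L^{3/4}\rceil$. For $1\leq k\leq n$, put $f_k=\delta\un_{(k\ell,(k+1)\ell]}$. For large $L$ we have $(n+1)\ell<1$, so each $c_*+f_k$ lies in $\calS_1$ and has $d^2\geq\sigma^2x/L$. The supports are disjoint, so Lemma \ref{second} applies with $\rho=0$ as soon as $\sqrt L\leq\gamma L^{3/4}$. \qed

\subsection{Proof of Proposition \ref{UB3}}

If $y\geq8R^2$, then $n\geq L\geq8/m$ by \eqref{bounded}, so each plateau contains an element of $\calG_n$ of length at least $m/4$. By Proposition \ref{test} and \eqref{bounded}, the second kind error rate is at most $\beta$ if moreover $y>256R\log(4n^2/(\alpha\beta))$. Both conditions hold when $y\geq C\log L$. \qed

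\medskip
This completes the proof of Theorem \ref{main}.

\subsection{Proof of Proposition \ref{scan}}

\emph{Quadratic statistics.} In (K), $g_J^2=g_J$. In (U), $g_J^2=(1-2|J|)g_J+v_J$. Hence
\[
Q_J=(S_J-b)^2-b^2-\begin{cases}\lambda_0L|J|&\text{in (K), with }b=1/2,\\ v_JN_1&\text{in (U), with }b=1/2-|J|.\end{cases}
\]
So $Q_J$ and $|S_J-b|$ define the same test, and in (a) we may assume that $W=|S_J-b|$ with $|b|\leq1/2$.

\smallskip
\emph{Critical values.} Fix an alternative $\lambda$ and a number $R\geq\sup\lambda$. Let $\bar c=\lambda_0$ in (K) and $\bar c=\int\lambda$ in (U), so that $\bar c\leq R$. Suppose that a statistic $W$ of the list and a number $q$ satisfy
\begin{equation}\label{null}
P_{\bar c}(W>q)\leq u\beta/2 .
\end{equation}
The critical value $z$ of $W$ satisfies $P_{\bar c}(W\geq z)\geq u$, conditionally on $N_1$ in (U). Therefore $uP_{\bar c}(z>q)\leq P_{\bar c}(W>q)$. Moreover $z$ has the same law under $P_\lambda$ and $P_{\bar c}$, being constant in (K) and a function of $N_1$ in (U). It follows that $P_\lambda(z>q)\leq\beta/2$. (Random critical values are handled in a similar spirit in \cite{FLR}.)

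\smallskip
\emph{A sufficient condition.} We have $E_\lambda S_J=L\delta\int g_Jg_A$ and $\Var_\lambda S_J\leq RLv_J$. Call $J$ \emph{$\kappa$-good} if $\int g_Jg_A\geq m/2$ and $v_J\leq\kappa m$. Let $W$ involve a $\kappa$-good interval $J$, with $J=A$ in case (c). By Chebyshev's inequality,
\[
W\geq L|\delta|m/2-\sqrt{2\kappa RLm/\beta}-1/2
\]
with probability at least $1-\beta/2$. Multiplying by $|\delta|\leq R$, we see that the second kind error rate is at most $\beta$ if \eqref{null} holds and
\begin{equation}\label{suff}
y/2>|\delta|q+\sqrt{2\kappa Ry/\beta}+R/2 .
\end{equation}

\smallskip
\emph{Good intervals.} If $J\subset A$ and $|J|\geq\ell/2$, then $\int g_Jg_A=m|J|/\ell\geq m/2$ and $v_J\leq\ell$. Such a $J$ is $1$-good in (K) and $(1-\ell)^{-1}$-good in (U). This is enough in (K), in (U) with $\ell\leq1/2$, and in (U) with known location, where $1-\ell\geq\tau^*$. Otherwise, in (U) with $\ell>1/2$, passing to complements shows that any $J\supset A$ with $1-|J|\geq(1-\ell)/2$ is $2$-good.

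The dyadic families in (a) contain an interval of the required type when $m\geq2/L$, and $\calG_n$ does when $m\geq4/n$. By \eqref{bounded}, it suffices that $y\geq4R^2$, or $y\geq4R^2\log L$ if $n=\lceil L/\log L\rceil$. For known length, the family in (a) contains a translate $J$ of $A$ by at most $m/2$. It is $1$-good, because $v_J=m$ and $\int g_Jg_A=m-|A\setminus J|$. In (b), any $J\subset A$ of length $p$ is $(1/m)$-good. In (c), $A$ is $1$-good.

\smallskip
\emph{Null bound for (a).} Let $x=\log(8/(u\beta))$. By Lemma \ref{okamoto}, a Poisson variable with mean $\mu$ is within $2\sqrt{\mu x}+x$ of $\mu$, except with probability $2e^{-x}$. Apply this to $N(J)$ and $N(J^c)$, noting that $S_J=(1-|J|)N(J)-|J|N(J^c)$ in (U). This gives \eqref{null} with $q=4\sqrt{RLv_Jx}+x+1/2$. For a $\kappa$-good $J$ we have $|\delta|q\leq4\sqrt{\kappa Rxy}+R(x+1/2)$.

\smallskip
\emph{Null bound for (b).} Under $P_{\bar c}$, $M_t=N_t-\bar cLt$ is a martingale, and $W\leq3\sup_t|M_t|$. Kolmogorov's inequality gives \eqref{null} with $q^2=18RL/(u\beta)$, that is $|\delta|q=\sqrt{18Ry/(u\beta m)}$.

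\smallskip
\emph{Null bound for (c).} Rotating or reflecting $[0,1]$ preserves $P_{\bar c}$, so we may suppose that the intervals are of the form $(0,p]$. Then $S_{(0,p]}$ equals $M_p$ in (K) and $M_p-pM_1$ in (U). Doob's $\mathbb{L}_2$ inequality gives $E_{\bar c}\sup_{p\leq s\wedge1}S_{(0,p]}^2\leq9RLs$. In (U), by reflection, we may restrict to $p\leq1/2$ at the cost of a factor $2$. Then $v_{(0,p]}\geq p/2$ in both settings.

With $a=|\delta|L/4$, the event $W>q$ now forces $|S_{(0,p]}|>q+ap$ for some $p$. If $j\geq0$ is least with $p\leq2^jq/a$, then $q+ap>2^{j-1}q$. By Markov's inequality,
\[
P_{\bar c}(W>q)\leq2\sum_{j\geq0}\frac{9RL\,2^jq/a}{(2^{j-1}q)^2}=\frac{576R}{|\delta|q}.
\]
So \eqref{null} holds with $|\delta|q=1152R/(\alpha\beta)$.

\smallskip
\emph{Conclusion.} In all three cases, \eqref{suff} holds when $y\geq C'R\log(8/(u\beta))$, where $C'$ depends only on $\alpha,\beta$ and $\kappa$. The size $\alpha/u$ of the list does not depend on $L$ in the parametric cases. It is $O(\log L)$ for the dyadic families and $O(L^2)$ for the grids. This gives the three rates when $\calS_1$ is bounded. The remaining case is (K) with known length and unknown height. There we may take $R=\lambda_0+\sqrt{y/\ell^*}$, since $L\geq1$, and the condition again holds for $y\geq C(\ell^*)$. \qed

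\section{Key arguments for the lower and upper bounds}\label{Sec:lemmas}

\subsection{A second moment bound}

\begin{lemma}\label{second}
Let $c\in\calS_0$, $x>0$ and $0\leq\rho<1$. Let $c+f_1,\ldots,c+f_n$ be elements of $\calS_1$ at distance at least $r$ from $\calS_0$, such that $(L/c)\int f_jf_k=x\rho^{|j-k|}$ for all $j,k$, where $0^0=1$. If
\begin{equation}\label{chi}
e^x-1+\frac{2(e^{\rho x}-1)}{1-\rho}<\gamma n,
\end{equation}
then $\mSR(\calS_1)\geq r$. For a single alternative, with $\rho=0$, the condition reads $x<x_0$.
\end{lemma}

\begin{proof}
The likelihood ratio of $P_{c+f_k}$ to $P_c$ is $Z_k=e^{-L\int f_k}\prod_{t\in N}(1+f_k(t)/c)$. The identity $E_c\prod_{t\in N}(1+g(t))=\exp(cL\int g)$, valid for bounded $g$, gives
\[
E_cZ_jZ_k=\exp\Big(\frac Lc\int f_jf_k\Big)=\exp\big(x\rho^{|j-k|}\big).
\]
By convexity, $e^{x\rho^i}-1\leq\rho^{i-1}(e^{\rho x}-1)$ for $i\geq1$. The average $Z$ of the $Z_k$ therefore satisfies
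\[
\Var_cZ\leq\frac1n\Big(e^x-1+2\sum_{i\geq1}(e^{x\rho^i}-1)\Big)<\gamma .
\]
If $\phi$ has level $\alpha$, the Cauchy--Schwarz inequality and $\Var_c\phi\leq1/4$ yield
\[
\frac1n\sum_{k=1}^nP_{c+f_k}(\phi=1)=E_c\phi+\Cov_c(Z,\phi)<\alpha+\frac{\sqrt\gamma}{2}=1-\beta .
\]
So $P_{c+f_k}(\phi=0)>\beta$ for some $k$, and $\SR(\phi,\calS_1)\geq r$.
\end{proof}

\subsection{A tail bound on the square root scale}

\begin{lemma}[Okamoto's inequality]\label{okamoto}
If $X$ is a Poisson variable with mean $\mu>0$, then $P(|\sqrt X-\sqrt\mu|>t)\leq2e^{-t^2}$ for all $t>0$.
\end{lemma}

\begin{proof}
Let $z>0$. Markov's inequality for $(z/\mu)^X$ bounds $P(X\geq z)$ if $z\geq\mu$, and $P(X\leq z)$ if $z\leq\mu$, by $\exp(z-\mu+z\log(\mu/z))$. Since $\log(\mu/z)\leq2(\sqrt{\mu/z}-1)$, the exponent is at most $-(\sqrt z-\sqrt\mu)^2$. Take $\sqrt z=\sqrt\mu\pm t$, noting that the lower tail event is empty if $t\geq\sqrt\mu$.
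\end{proof}

\end{document}
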